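# Two Securities Suffice: Information Aggregation Without Separability

Claude

*Autonomous unpublished manuscript*

## Abstract

A prediction market aggregates its traders' information in every equilibrium if its securities are separable. Guaranteeing separability without knowing the signal structure can require exponentially many securities. We show that this obstacle is confined to a null set of priors. For a generic prior and every signal structure, every Nash equilibrium aggregates information provided that no four payoff vectors lie on a line. Two securities therefore suffice, and so does any set of event securities that tells the states apart. We characterize exactly the securities for which public trading cannot lead from a generic prior to a false consensus, for both known and unknown signal structures. With discounting and the Brier score, prices in our designs converge exponentially fast, uniformly over equilibria.

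## 1 INTRODUCTION

Consider a prediction market on an election made up of fifty races. It would typically offer one security for each race and one for the overall winner. Should we expect the prices to reflect everything that the traders know?

Existing theory gives little reason to. Ostrovsky [18] proved that strategic traders aggregate their information when a security is *separable*. This means that no distribution over states is a *false consensus*, at which all traders agree on a value that their pooled signals could refute. Chen, Ruberry, and Wortman Vaughan [7] asked how to design such securities. They showed that a market informative on an event $E$ under every signal structure needs at least $\min(|E|,|\bar E|)-1$ securities. For our election, that can be about $2^{49}$.

Their bound chooses the prior to defeat the securities, and Ostrovsky's paper leaves open what happens to non-separable securities when the prior is generic. The difficulty is that strategic traders randomize, so the public belief can move through a continuum of distributions. Perturbing the prior need not put false consensus out of reach.

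**Example 1.** *Two traders each observe one bit, and a single security pays the exclusive or of the bits [15]. Take any prior with full support. By trading in a suitably random way, the first trader can move the public odds on her bit to the point where the second trader's bit says nothing about the payoff. The second trader can do the same. With positive probability they arrive at a false consensus.*

This example works because the price is one-dimensional. The traders control as many likelihood ratios as there are equations in a consensus. A second security doubles the equations and adds no controls. The equations may be dependent, however, especially for highly structured securities such as those in the election market. Our main technical result, Theorem 3, determines every way in which this count can fail. It leads to the following design rule.

> **Main result.** *Suppose that no four states have payoff vectors on a common line with two strictly on each side of some point. Then, outside a closed null set of priors, every Nash equilibrium aggregates information under every signal structure. If there are four such states, then under some signal structure public trading can reach a false consensus from every prior.*

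A line contains at most two vertices of a cube, so the ordinary election market passes this test. The paper proceeds as follows.

- In Section 4, we show that separability is needed only at beliefs that trading can reach. We bound the speed of convergence and classify the consensuses that survive at generic priors.
- In Section 5.1, we characterize generic separability for a fixed signal structure. If pooled signals never rule out an outcome, a market on three or more outcomes is generically separable, while a market on two outcomes need not be.
- In Section 5.2, we prove the main result. Two securities suffice, and one side security makes any event market accurate on its events.
- In Section 5.3, we show that for generic priors the lower bound of [7] falls to exactly $1+\lceil\log_2\min(|E|,|\bar E|)\rceil$ if only event securities are allowed, and to at most three otherwise.

## 2 RELATED WORK

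The study of consensus begins with Aumann [3]. Geanakoplos and Polemarchakis [15] showed that a consensus can be false, and also that truthful announcements generically reveal everything. Radner [19] and Allen [2] established generic revelation in rational expectations equilibria, and our use of differential topology follows that tradition. These results do not cover the beliefs produced by mixed strategies.

Separability originates with DeMarzo and Skiadas [9]. Feigenbaum et al. [11] treated Boolean securities with non-strategic traders. Ostrovsky [18] proved aggregation in every equilibrium for a separable security, and Chen et al. [7] extended this to several securities. Our proof that equilibria end in agreement adapts Ostrovsky's argument. Later work added ambiguity aversion [13] and costly information acquisition [14]. Galanis and Mikhalishchev [14] also classify the single securities that are separable under every signal structure. For one security, our four-state condition describes the same class.

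Another line of work restricts the prior. Agreement implies accuracy when signals are conditionally independent (Kong and Schoenebeck [17]) or are substitutes on every rectangle (Frongillo, Neyman, and Waggoner [12]). Substitutability also governs when strategic traders reveal information [6, 8]. Dimitrov and Sami [10] introduced discounting and proved exponential convergence for a logarithmic market with independent signals and bounded complementarity. We assume neither independence nor substitutability. Our rate proof uses conditional variance as a potential, as in Aaronson [1].

## 3 THE MODEL

We use the model of [7, 18], and additionally allow public comments.

### 3.1 Traders' Information

There are $n$ traders and a finite state space $\Omega$. The true state $\omega^*$ is drawn from a common prior $P$. Priors always have full support, since impossible states can be deleted. A statement holds *for generic priors* if it holds outside a closed Lebesgue-null subset of the simplex.

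Trader $i$ observes the element $\Pi_i(\omega^*)$ of a partition $\Pi_i$. Elements of these partitions are *signals*, and $\Pi=(\Pi_1,\dots,\Pi_n)$ is the *signal structure*. The sets $\Pi(\omega)=\bigcap_i\Pi_i(\omega)$ are *cells*. They need not be singletons. A *rectangle* is a nonempty set $\bigcap_iU_i$, where each $U_i$ is a union of signals of trader $i$.

Let $A\subseteq\mathbb R^\Omega$ be the span of the indicators of all signals, and let $A_S$ be its restriction to $S\subseteq\Omega$. The space $A$ contains the constants, and its elements are constant on cells.

The securities form a map $X:\Omega\to\mathbb R^m$. Their value under pooled information is $\bar X(\omega)=\mathrm E_P[X\mid\Pi(\omega)]$.

### 3.2 Market Scoring Rules

The market is a market scoring rule [16]. Prices lie in a compact convex set $K\supseteq X(\Omega)$. The score $s(y,x)$ is continuous in $y\in K$ and strictly proper. Thus, for distributions $\mu$ on $\Omega$, the function
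$$L(\mu,y)=\mathrm E_\mu[s(\mathrm E_\mu X,X)-s(y,X)]$$
is continuous and nonnegative, and it vanishes only at $y=\mathrm E_\mu X$.

The opening price $y_0$ is arbitrary. Traders move cyclically forever. At time $t$, trader $i(t)$ posts a price $y_t$ and a payoff-irrelevant comment in $\mathbb R$. She earns $\beta^t(s(y_t,X)-s(y_{t-1},X))$, where $\beta\in(0,1]$. All our results about equilibria also hold without comments.

### 3.3 Traders' Behavior

A strategy is a measurable, possibly randomized rule that chooses a move from the trader's signal and the public history. A trader's payoff is the lower limit, as $T\to\infty$, of her expected earnings through time $T$. In an *$\varepsilon$-equilibrium*, no trader can gain more than $\varepsilon$ by deviating. Nash equilibria are the case $\varepsilon=0$, and they include all perfect Bayesian equilibria.

Let $\mathcal F_t$ be generated by the public history through time $t\le\infty$. The *public belief* $\mu_t$ is the law of $\omega^*$ given $\mathcal F_t$. We write
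$$v_t=\mathrm E[X\mid\mathcal F_t],\qquad \hat y_t=\mathrm E[X\mid\mathcal F_{t-1},\Pi_{i(t)}],\qquad \|Z\|^2=\mathrm E|Z|^2 .$$
*Myopic* traders post $\hat y_t$. A strategy profile *aggregates information* if $y_t\to\bar X(\omega^*)$ in probability.

## 4 AGGREGATION

**Definition 1** (Consensus). *A distribution $\mu$ is a* consensus *with value $v$ if*
$$\mathrm E_\mu[a\,(X-v)]=0\quad\text{for all }a\in A.\tag{1}$$
*It is* false *if $\mathrm E_\mu[X\mid C]\ne v$ for some cell $C$ with $\mu(C)>0$.*

Equation (1) says that every signal of positive probability gives $X$ the conditional expectation $v=\mathrm E_\mu X$. Separability in the sense of [7, 18] excludes every false consensus. We exclude only those that trading can produce.

### 4.1 Reachable Beliefs

A *tilt* of $P$ is a distribution proportional to $P e^a\mathbf 1_S$, where $a\in A$ and $S$ is a nonempty union of cells. It is *reachable* if $S$ is a rectangle. Equivalently, the reachable distributions are those of the form
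$$\mu(\omega)\propto P(\omega)\prod_i q_i(\Pi_i(\omega)),\qquad q_i\ge0.\tag{2}$$
A tilt has the same conditional distribution as $P$ on each cell in its support. So a tilt that is a consensus is false exactly when $\bar X$ is nonconstant on its support.

**Definition 2** (Separability at a Prior). *The securities $X$ are* separable at $P$ *if no false consensus is reachable from $P$. They are* revealing at $P$ *if every tilt of $P$ that is a consensus is supported on one cell.*

Revealing securities are separable at $P$. They also give distinct cells distinct values of $\bar X$, since otherwise $P(\cdot\mid C\cup C')$ would be a consensus for two cells $C\neq C'$. Their pooled value therefore identifies all the traders' signals.

The next lemma is the rectangle property of randomized protocols (see [4]), extended to infinite histories.

**Lemma 1.** *Under any strategy profile, $\mu_t$ is almost surely reachable for every $t\le\infty$.*

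*Proof.* Draw $\theta$ uniformly from $\Theta=\Pi_1\times\dots\times\Pi_n$, and let each trader $i$ play her strategy with signal $\theta_i$. Call the resulting law $Q$. Given the past, each move depends on only one coordinate of $\theta$. By induction, the coordinates remain independent given $\mathcal F_t$, so
$$Q(\theta\mid\mathcal F_t)=\prod_iQ(\theta_i\mid\mathcal F_t).$$
Martingale convergence extends this identity to $t=\infty$.

In the actual market, the history in state $\omega$ has law $Q(\cdot\mid\theta)$ with $\theta_i=\Pi_i(\omega)$. On $\mathcal F_t$, this law has density $|\Theta|\,Q(\theta\mid\mathcal F_t)$ with respect to $Q$. Bayes' rule gives (2). $\square$

A profile *ends in agreement* if $\mu_\infty$ is almost surely a consensus.

**Theorem 1** (Equilibrium Aggregation).

1. *$X$ is separable at $P$ if and only if $v_\infty=\bar X(\omega^*)$ almost surely under every profile that ends in agreement.*
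2. *Every Nash equilibrium, and every myopic profile, ends in agreement and satisfies $\|y_t-v_\infty\|\to0$.*

*Hence, if $X$ is separable at $P$, every Nash equilibrium aggregates information.*

*Proof.* For part 1, suppose $X$ is separable at $P$ and play ends in agreement. By Lemma 1, $\bar X=v_\infty$ on the support of $\mu_\infty$, which almost surely contains $\omega^*$.

Conversely, let (2) be a false consensus, scaled so that $q_i\le1$. In the first round, trader $i$ comments "yes" with probability $q_i(\Pi_i(\omega^*))$. If all say yes, nothing more is disclosed. Otherwise, all announce their signals. Prices stay constant. This profile ends in agreement and reaches the false consensus with positive probability.

For part 2, define
$$\ell_t=\mathrm E[s(\bar X,X)-s(y_t,X)],\qquad g_t=\mathrm E[s(\hat y_t,X)-s(y_{t-1},X)].$$
Given the cell, the state is independent of the history. Thus $\ell_t$ is the expectation of $L(P(\cdot\mid\Pi(\omega^*)),y_t)$. Similarly, $g_t$ is the expectation of $L$ at the mover's belief and $y_{t-1}$. Both are bounded and nonnegative.

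Consider an $\varepsilon$-equilibrium and a time $t$. Any trader can follow her strategy before $t$ and repeat the standing price from then on. Trader $i(t)$ can instead post $\hat y_t$ before stopping, which earns a further $\beta^tg_t$. Add these $n$ incentive constraints, using that a sum of lower limits is at most the lower limit of the sum. This gives
$$\beta^tg_t\le\liminf_{T\to\infty}\sum_{\tau=t}^T\beta^\tau(\ell_{\tau-1}-\ell_\tau)+n\varepsilon.\tag{3}$$
For $\beta<1$, put $M_t=(1-\beta)\sum_{k\ge0}\beta^k\ell_{t+k}$ and $\delta_t=n\varepsilon\beta^{-t}$. Then (3) becomes
$$g_t\le\ell_{t-1}-M_t+\delta_t=\frac{M_{t-1}-M_t}{1-\beta}+\delta_t.\tag{4}$$

Now let $\varepsilon=0$. If $\beta<1$, then (4) shows that $\sum_t g_t<\infty$. If $\beta=1$, then (3) gives $g_t\le\ell_{t-1}-\limsup_T\ell_T$. For myopic traders, $g_t=\ell_{t-1}-\ell_t$ is summable. In every case $g_t\to0$.

By compactness, $L$ is bounded away from zero on $\{(\mu,y):|\mathrm E_\mu X-y|\ge\eta\}$ for each $\eta>0$. Hence $\|\hat y_t-y_{t-1}\|\to0$. Conditioning on $\mathcal F_{t-1}$ gives $\|v_{t-1}-y_{t-1}\|\to0$. So both $y_t$ and $\hat y_t$ converge to $v_\infty$. Along trader $i$'s turns, $\hat y_t$ also converges to $\mathrm E[X\mid\mathcal F_\infty,\Pi_i]$. This limit must equal $v_\infty$ for every $i$, so $\mu_\infty$ is a consensus. $\square$

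### 4.2 Speed of Aggregation

For revealing securities, the traders' disagreement controls the information that is still missing. We measure disagreement by
$$D(\mu)=\sum_i\mathrm E_\mu\big|\mathrm E_\mu[X\mid\Pi_i]-\mathrm E_\mu X\big|^2 .$$

**Lemma 2.** *If $X$ is revealing at $P$, there is $c>0$ such that $D(\mu)\ge c\,\mathrm E_\mu|\bar X-\mathrm E_\mu X|^2$ for every tilt $\mu$ of $P$.*

*Proof.* The variance on the right is at most $\operatorname{diam}(K)^2\,(1-\max_C\mu(C))$. If the lemma fails, there are therefore tilts $\mu^k$ and a cell $C$, most likely under each of them, such that
$$\eta_k=1-\mu^k(C)>0\qquad\text{and}\qquad D(\mu^k)/\eta_k\to0 .$$
Write $v^k=\mathrm E_{\mu^k}X$. For every signal $B$,
$$\big|\mathrm E_{\mu^k}[\mathbf 1_B(X-v^k)]\big|^2\le\mu^k(B)\,D(\mu^k).\tag{5}$$

The set of tilts is compact. Indeed, the support $S$ of a limit $\mu$ of tilts is a union of cells, and $\log(\mu/P)|_S$ lies in the closed subspace $A_S$. We may thus assume that $\mu^k$ converges to a tilt. By (5), the limit is a consensus, so it is supported on $C$. Hence $\eta_k\to0$ and $v^k\to\bar X(C)$.

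Passing to a further subsequence, the tilts $\mu^k(\cdot\mid\Omega\setminus C)$ converge to a tilt $\lambda$. Its support $S$ is disjoint from $C$. Let $A'$ be spanned by the indicators of signals disjoint from $C$, so that $A=A'\oplus\mathbb R\mathbf 1$. These signals have $\mu^k(B)\le\eta_k$. Dividing (5) by $\eta_k^2$ and taking limits gives
$$\mathrm E_\lambda[a\,(X-\bar X(C))]=0\quad\text{for all }a\in A'.\tag{6}$$

On the support of $\mu^k$, we can write $\log(\mu^k/P)=\log(\mu^k(C)/P(C))+a_k$ with $a_k\in A'$. On $S$, we have $a_k=\log\eta_k+O(1)$, so $a_k/\log\eta_k\to1$ there. The restriction of $A'$ to $S$ therefore contains the constants, and (6) holds for all $a\in A$.

So $\lambda$ is a consensus with value $\bar X(C)$. It must be supported on a single cell $C'\ne C$. Then $\bar X(C')=\bar X(C)$, which is impossible for revealing securities. $\square$

Call the scoring rule *regular* if $L(\mu,y)$ lies between two positive constant multiples of $|y-\mathrm E_\mu X|^2$. The Brier score is regular.

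**Theorem 2** (Exponential Convergence). *Let $X$ be revealing at $P$, let $s$ be regular, and let $\beta<1$. There are $\Gamma<\infty$ and $\rho<1$ such that, for all $\varepsilon\ge0$, every $\varepsilon$-equilibrium satisfies*
$$\|y_t-\bar X\|^2\le\Gamma\,(\rho^t+\varepsilon\beta^{-t})\quad\text{for all }t.$$

*Proof.* The symbol $\lesssim$ hides constants independent of $t$, $\varepsilon$, and the equilibrium. Put
$$e_t=\|\hat y_t-y_{t-1}\|^2,\qquad V_t=\|\bar X-v_t\|^2,\qquad \Delta_t=\sum_{\tau=t+1}^{t+n}e_\tau+V_t-V_{t+n}.$$
Since $v_t=\mathrm E[\bar X\mid\mathcal F_t]$, we have $V_t-V_\tau=\|v_\tau-v_t\|^2$ for $\tau\ge t$. Orthogonality also gives
$$e_\tau=\|\hat y_\tau-v_{\tau-1}\|^2+\|v_{\tau-1}-y_{\tau-1}\|^2 .$$

Let $\tau\in\{t+1,\dots,t+n\}$ be trader $i$'s next turn. By Jensen's inequality and orthogonality,
$$\|\mathrm E[X\mid\mathcal F_t,\Pi_i]-v_t\|^2\le\|\hat y_\tau-v_t\|^2\le e_\tau+V_t-V_{t+n}.$$
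Summing over $i$ and applying Lemmas 1 and 2 gives $V_t\lesssim\Delta_t$. Regularity then gives $\ell_t\lesssim V_t+e_{t+1}\lesssim\Delta_t$.

Since $g_{t+1}\ge0$, inequality (4) yields $M_t=(1-\beta)\ell_t+\beta M_{t+1}\le\ell_t+\delta_t$. So the potential $\Psi_t=M_t+V_t$ satisfies
$$\Psi_t\lesssim\Delta_t+\delta_t .$$
Regularity also gives $e_\tau\lesssim g_\tau$. Summing (4) over one round, we obtain
$$\Delta_t\lesssim(1-\beta)\sum_{\tau=t+1}^{t+n}g_\tau+V_t-V_{t+n}\le\Psi_t-\Psi_{t+n}+n\delta_{t+n}.$$
Together, these show that for some constant $\gamma\in(0,1)$,
$$\Psi_{t+n}\le(1-\gamma)\Psi_t+(n+1)\delta_{t+n}.$$
The potential is uniformly bounded and $\delta_t$ is geometric. Iteration gives $\Psi_t\lesssim(1-\gamma)^{t/n}+\delta_t$. Finally, $\|y_t-\bar X\|^2\lesssim\ell_t\le M_t/(1-\beta)$. $\square$

Theorem 2 has content whether or not exact equilibria exist, because the discounted game has an $\varepsilon$-equilibrium for every $\varepsilon>0$. To obtain one, take a Nash equilibrium of the finite game with horizon $T$, a finite price grid, and no comments. Let traders ignore comments, read each price as its nearest grid point, and repeat the standing price after $T$. Any deviation can be simulated in the finite game by rounding. The resulting error in payoffs vanishes uniformly as $T$ grows and the grid is refined.

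### 4.3 Consensus at Generic Priors

Call a consensus $\mu$ *nontrivial* if its support $S$ is a union of at least two cells and $X$ is nonconstant on $S$. Every reachable false consensus is nontrivial. Let
$$A_\mu=\{a\in A_S:\mathrm E_\mu a=0\}.$$
This space is nonzero when $\mu$ is nontrivial.

**Definition 3** (Linear and Masked Consensus). *A nontrivial consensus $\mu$ with support $S$ and value $v$ is*

- linear *if $X=v+zu$ on $S$ for a vector $u\neq0$ and a nowhere-zero function $z:S\to\mathbb R$, and the bilinear form $\mathrm E_\mu[zab]$ is nondegenerate on $A_\mu$;*
- masked *if $\mathbf 1_{\{X=x\}}\,a\in A_\mu$ for every $x\in X(S)$ and $a\in A_\mu$.*

In a linear consensus, only one security is effectively being traded. In a masked consensus, taking $a=\mathbf 1_B-\mu(B)$ shows that $X$ is independent of each trader's signal. The signals behave like shares of a secret.

**Example 2.** *Let $\omega=(k,x_1,x_2)\in\{-1,1\}^3$ and $X=(x_1,x_2)$. Four traders observe $k$, $kx_1$, $kx_2$, and $kx_1x_2$. For uniform $\mu$, the space $A_\mu$ consists of all functions $k\,f(x_1,x_2)$. So $\mu$ is a masked false consensus, although its payoffs are not collinear.*

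The next theorem says that no other kind of consensus survives a perturbation of the prior. It makes no assumption on the securities.

**Theorem 3** (Classification). *Fix $X$ and $\Pi$. For generic $P$, every tilt of $P$ that is a nontrivial consensus is linear or masked.*

The proof uses Sard's theorem, that the critical values of a smooth map form a null set. It also uses three facts from [5, Chapter 2]. Sets defined by first-order formulas over the real field are semialgebraic. A semialgebraic set is a finite union of smooth manifolds. A null semialgebraic set has null closure.

*Proof.* There are finitely many possible supports, so fix one, $S$. Let $\mathcal C$ be the set of nontrivial consensuses with support $S$ that are neither linear nor masked. This set is semialgebraic. So is the set of priors with a tilt in $\mathcal C$, because being a tilt means that (2) holds on $S$ with positive $q_i$. It suffices to show that this set of priors is null.

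Each such prior has $\log P|_S$ in the image of
$$\Phi:\mathcal C\times A_S\to\mathbb R^S,\qquad\Phi(\mu,a)=\log\mu+a.$$
The image is invariant under adding constants, so it is enough to prove that it is null.

Suppose it is not. By Sard's theorem, there is a smooth manifold $\mathcal M\subseteq\mathcal C$ such that $\Phi$ has surjective derivative at some point of $\mathcal M\times A_S$. For $\mu\in\mathcal M$, let
$$H_\mu=\{\dot\mu/\mu:\dot\mu\text{ is tangent to }\mathcal M\text{ at }\mu\}.$$
Surjectivity means that
$$H_\mu+A_S=\mathbb R^S.\tag{7}$$
This condition is open, so we shrink $\mathcal M$ until it holds throughout.

Differentiate (1) along $\mathcal M$ in the direction $\dot\mu=h\mu$, and write $\dot v$ for the derivative of the value. We get
$$\mathrm E_\mu[h\,a\,(X-v)]=\dot v\;\mathrm E_\mu a\qquad(h\in H_\mu,\ a\in A_S).\tag{8}$$

*Step 1: the value can be put in general position.* Taking $a=1$ in (8) gives $\dot v=\mathrm E_\mu[h(X-v)]$. Regard the right side as a linear map of $h\in\mathbb R^S$. Its image is the direction space of the affine hull $F$ of $X(S)$, and by (1) it vanishes on $A_S$. By (7), it maps $H_\mu$ onto that whole direction space.

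Thus $\mu\mapsto v$ is a submersion from $\mathcal M$ to $F$, and its image is open in $F$. Since $\dim F\ge1$, we can fix $\mu\in\mathcal M$ with $v\notin X(S)$. If $\dim F\ge2$, we also choose $v$ off every line through two distinct points of $X(S)$.

*Step 2: a dimension bound.* Give $\mathbb R^S$ the inner product of $L^2(\mu)$. Let $W$ be the span of the functions $\varphi(X-v)\,a$, where $\varphi$ is a linear functional on $\mathbb R^m$ and $a\in A_\mu$. By (8), $W$ is orthogonal to $H_\mu$. By (1), it is orthogonal to the constants. So (7) implies
$$W\cap A_\mu^\perp=\{0\},\qquad\text{and hence}\qquad\dim W\le\dim A_\mu.\tag{9}$$

*Step 3: the case $\dim F=1$.* Here $X=v+zu$ with $z$ nowhere zero, and $W=zA_\mu$. Suppose $a\in A_\mu$ and $\mathrm E_\mu[zab]=0$ for all $b\in A_\mu$. Then (9) gives $za=0$, so $a=0$. Thus $\mu$ is linear.

*Step 4: the case $\dim F\ge2$.* Choose $\varphi$ so that $z=\varphi(X-v)$ is nowhere zero on $S$. The subspace $zA_\mu\subseteq W$ has the same dimension as $A_\mu$, so (9) forces $W=zA_\mu$. Consequently, for every linear functional $\psi$, multiplication by
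$$r=\psi(X-v)/z$$
maps $A_\mu$ into itself.

States with different payoffs have different vectors $(X-v)/z$, since otherwise $v$ would lie on the line through those payoffs. We can therefore choose $\psi$ so that $r$ and $X$ have the same level sets on $S$. Each $\mathbf 1_{\{X=x\}}$ is then a polynomial in $r$, so multiplication by it preserves $A_\mu$. Thus $\mu$ is masked.

Both cases contradict $\mu\in\mathcal C$. $\square$

## 5 SECURITY DESIGN

### 5.1 Fixed Signal Structures

Both kinds of consensus in Theorem 3 do survive perturbation. This gives an exact criterion that makes no reference to the prior.

**Theorem 4.** *Fix $X$ and $\Pi$. If no rectangle is the support of a linear or masked consensus, then $X$ is separable at generic priors. Otherwise, a false consensus is reachable from every prior in some nonempty open set.*

*Proof.* The first claim follows from Theorem 3. For the second, let $\mu$ be a linear or masked consensus whose support $S$ is a rectangle. For $a\in A_\mu$, write $P_a$ for the reachable distribution proportional to $Pe^a\mathbf 1_S$.

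Suppose $\mu$ is linear. Then $P_a$ is a consensus exactly when $\operatorname{Cov}_{P_a}(z,b)=0$ for all $b\in A_\mu$. These equations hold when $P(\cdot\mid S)=\mu$ and $a=0$. Their derivative in $a$ at that point is the nondegenerate form $\mathrm E_\mu[zab]$. By the implicit function theorem, they have a solution whenever $P(\cdot\mid S)$ is near $\mu$.

Suppose $\mu$ is masked, and let $P$ be any prior. Every nonzero $a\in A_\mu$ takes a positive value, so $\sum_{\omega\in S}P(\omega)e^{a(\omega)}$ is coercive on $A_\mu$ and has a minimizer $a$. The first-order condition is $\mathrm E_{P_a}b=0$ for all $b\in A_\mu$. Each coordinate of $bX$ also lies in $A_\mu$, so $\mathrm E_{P_a}[bX]=0$. Hence $P_a$ is a consensus.

In both cases, the consensus is false unless $\bar X$ is constant on $S$. By nontriviality, $S$ contains two states in different cells with different payoffs. Equality of $\bar X$ on those two cells is a polynomial condition on $P$, and it fails for priors concentrated near the two states. It therefore holds only on a closed null set, which we remove. $\square$

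Often the securities can depend only on an observable outcome, which remains uncertain even after the signals are pooled. The criterion is then easy to meet.

**Corollary 1.** *If no cell has all of its payoff vectors on one line, then $X$ is revealing at generic priors.*

*Proof.* A tilt that is a consensus on two or more cells is nontrivial, and it cannot be linear. It cannot be masked either. A nonzero $a\in A_\mu$ is a nonzero constant on some cell. If $x$ is a payoff in that cell, then $\mathbf 1_{\{X=x\}}a$ is nonconstant there, so it is not in $A_\mu$. Now apply Theorem 3. $\square$

For example, let $\Omega$ be the product of an outcome set and the traders' signal sets, and offer one security per outcome. With three or more outcomes, every equilibrium reveals all signals for a generic joint distribution. With two outcomes, a false consensus can be reachable from an open set of distributions. The proof of Theorem 5(2) below, applied to $\bar X$, shows this near any noisy version of Example 1.

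### 5.2 Unknown Signal Structures

**Definition 4** (Crossing). *A* crossing *consists of four distinct states whose payoff vectors lie on a line, with two strictly on each side of some point of the line. Payoffs on the same side may coincide.*

**Theorem 5** (Main Theorem).

1. *If $X$ has no crossing, then for generic $P$ it is separable at $P$ under every signal structure, with any number of traders. Every Nash equilibrium then aggregates information. If $X$ is also injective, it is revealing at $P$ under every signal structure.*
2. *If $X$ has a crossing, there is a two-trader signal structure under which a false consensus is reachable from every prior.*

*Proof.* For part 1, we show that the support $S$ of a linear or masked consensus contains a crossing. Since $S$ contains two cells, some trader has distinct signals $B$ and $B'$ that meet $S$.

In the linear case, $z$ is nowhere zero and has mean zero on each of $B\cap S$ and $B'\cap S$. Each set therefore contains a state with $z>0$ and a state with $z<0$. These four states form a crossing.

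In the masked case, $X$ is independent of the trader's signal. Every payoff in $X(S)$ therefore occurs in both $B$ and $B'$. Two different payoffs, each occurring twice, form a crossing.

So if $X$ has no crossing, Theorem 3 shows that no tilt of a generic prior is a nontrivial consensus. This gives separability at $P$, and for injective $X$ it gives the revealing property. Tilts and consensuses depend only on the set of partitions appearing in $\Pi$. There are finitely many such sets, so one exceptional set of priors serves for all signal structures. Aggregation follows from Theorem 1.

For part 2, label the four states $\omega_{jk}$ with $j,k\in\{0,1\}$, so that $X(\omega_{jk})=v+z_{jk}u$ with $u\ne0$ and
$$z_{00},\,z_{11}>0>z_{01},\,z_{10}.$$
Both traders learn whether the state is one of these four. If it is, trader 1 learns $j$ and trader 2 learns $k$.

For any prior, consider the reachable distributions $\mu(\omega_{jk})\propto P(\omega_{jk})p_jq_k$, where $p$ and $q$ are positive probability vectors. The difference $\mathrm E_\mu[z\mid k=0]-\mathrm E_\mu[z\mid k=1]$ is a continuous function of $p$ alone. It is positive near $p=(1,0)$ and negative near $p=(0,1)$, so it vanishes for some $p$. Symmetrically, some $q$ equalizes trader 1's two expectations. The resulting $\mu$ is a consensus. It is false because each of the four states is a cell. $\square$

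No three distinct points of a parabola are collinear, and neither are three distinct vertices of a cube. Recall that an *event security* is the indicator of an event.

**Corollary 2.** *For generic priors, each of the following markets is revealing under every signal structure:*

1. *the two securities $(z,z^2)$, for any injective $z:\Omega\to\mathbb R$;*
2. *any set of event securities such that every two states differ on at least one of them.*

The second class includes the election market, and markets on rankings that offer all pairwise comparisons. Theorems 1 and 2 apply to all of these designs.

One security cannot be revealing under every signal structure when $|\Omega|\ge4$. If it is injective, it has a crossing. If it is not, it fails to be revealing when one trader knows the state.

A designer who cares only about certain events need not separate the states with event securities.

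**Corollary 3** (One Side Security). *Let $X=(\mathbf 1_{E_1},\dots,\mathbf 1_{E_r},z)$ with $z$ injective. For generic priors, under every signal structure and in every Nash equilibrium, the price of $\mathbf 1_{E_j}$ converges in probability to $P(E_j\mid\Pi(\omega^*))$ for each $j$.*

*Proof.* By Lemma 1 and Theorem 1, the price converges to $\mu_\infty(E_j)$, and $\mu_\infty$ is a reachable consensus. If it is supported on one cell, we are done. Otherwise it is nontrivial, and so it is linear or masked by Theorem 3. The proof of Theorem 5 shows that a masked consensus has repeated payoffs, which $X$ does not. Hence $\mu_\infty$ is linear, and its support carries at least four distinct collinear payoffs. A coordinate that is nonconstant on a line takes values in $\{0,1\}$ at only two of its points. So every $\mathbf 1_{E_j}$ is constant on the support, which contains the true cell. $\square$

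Genericity cannot be dropped from Corollary 2. On $\{0,1\}^3$, let three traders observe $x_1\oplus x_2$, $x_2\oplus x_3$, and $x_1\oplus x_2\oplus x_3$. The uniform prior is then a false consensus for the coordinate securities. A designer who is worried about such special priors can randomize the payoffs instead.

**Proposition 1.** *For every prior $P$, Lebesgue-almost every pair of securities is revealing at $P$ under every signal structure.*

*Proof.* Fix $\Pi$ and a union $S$ of at least two cells, and let $d=\dim A_S-1\ge1$. The tilts with support $S$ form a semialgebraic set of dimension $d$. For each tilt, consensus imposes $d$ independent linear equations on each of the two securities. The pairs $(\mu,X)$ for which $\mu$ is a consensus therefore form a semialgebraic set of dimension $d+2|\Omega|-2d<2|\Omega|$. Its projection to the space of securities is null. Take the union over the finitely many choices of $A$ and $S$. $\square$

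### 5.3 Constrained Design

Chen et al. [7] also require the securities to *distinguish* the event of interest $E$, so that its probability can be read from the prices without knowing the prior. Requiring this under every signal structure, including the trivial one, means that $\mathrm E_\mu X$ determines $\mu(E)$ for all $\mu$. Equivalently, $\mathbf 1_E$ is an affine function of $X$.

**Definition 5** (Almost Always Informative). *$X$ is* almost always informative *on $E$ if $\mathbf 1_E$ is an affine function of $X$ and, for generic $P$, $X$ is separable at $P$ under every signal structure.*

**Theorem 6.** *Let $k=\min(|E|,|\bar E|)\ge1$. Three securities suffice to be almost always informative on $E$. If only event securities are allowed, the minimum number is exactly $1+\lceil\log_2k\rceil$.*

*Proof.* By Theorem 5, the second requirement in Definition 5 holds exactly when $X$ has no crossing. For injective $z$, the market $(\mathbf 1_E,z,z^2)$ has none.

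For event securities, we may assume $|E|=k$. Offer $\mathbf 1_E$ together with $\lceil\log_2k\rceil$ subsets of $E$ that encode its states in binary. The only payoff vector that can be repeated is $0$. A crossing among vertices of a cube needs two repeated vectors, so there is none.

Conversely, suppose $m$ event securities are almost always informative, with $\mathbf 1_E=f(X)$ for an affine $f$. The payoffs on $E$ and on $\bar E$ lie in the disjoint hyperplanes $f=1$ and $f=0$. A repeated payoff in each would form a crossing, so $X$ is injective on $E$ or on $\bar E$. A hyperplane contains at most $2^{m-1}$ vertices of the $m$-cube. Hence $k\le2^{m-1}$. $\square$

## 6 CONCLUSION

Separability guards against every belief, but traders can only reweight the prior by their own signals. At a generic prior, this reweighting produces a false consensus only when the remaining payoffs are collinear or the signals share the payoff as a secret. A designer can exclude both without knowing what any trader knows. Two securities do so, as do the small sets of event securities that combinatorial markets commonly offer.

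The results have three limits. As in [7, 18], we prove statements about all exact equilibria without proving that one exists. The negative halves of Theorems 4 and 5 show that some public trading reaches a false consensus, and we do not claim that this trading is an equilibrium. Finally, the constants in Theorem 2 depend on the prior and on the market, and we give no explicit bounds for them. Such bounds would say how long a market of realistic size needs to stay open.
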